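\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\argmin}{argmin}

\title{On the limit law of robust estimators in the canonical change point problem: a short proof by the strong law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mukherjee, Banerjee and Ritov obtained the joint limit law of the Huber estimators in the stump model. The two levels are asymptotically normal, the change point converges at rate $n$ to the mid-argmin of a compound Poisson process, and the three limits are independent. We give a short proof that covers the Huber, $\ell_1$ and $\ell_2$ criteria at once. The observations are indexed outward from the true change point, so that one sequence of errors serves every sample size. The strong law then shows that, for all large $n$, the optimal splits of the sample are exactly the minimizers of one fixed random walk. No entropy bound, rate theorem, weak convergence in function space or argmin theorem is needed. The same walk gives brief proofs of sharper forms of the tail bounds with which those authors compare the $\ell_1$ and $\ell_2$ limits.
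\end{abstract}

\section{Introduction}

The simplest regression model with a change of regime is the stump model
\begin{equation}\label{eq:model}
Y_i=\alpha_0\one_{X_i\le d_0}+\beta_0\one_{X_i>d_0}+\xi_i,\qquad 1\le i\le n,
\end{equation}
with $\alpha_0\neq\beta_0$. When the errors are heavy tailed, it is natural to fit it with a robust criterion. Mukherjee, Banerjee and Ritov \cite{MBR} use the scaled Huber estimating function
\[
\tilde H_k(x)=\frac{k+1}{k}\begin{cases}x^2/2,&|x|\le k,\\ k(|x|-k/2),&|x|>k,\end{cases}
\qquad 0<k<\infty,
\]
and its limiting forms $\tilde H_0(x)=|x|$ and $\tilde H_\infty(x)=x^2/2$. Their main theorem, the first in Section 2 of \cite{MBR}, gives the joint limit law of the resulting estimators. This paper gives a simpler proof of that theorem and of the three theorems that follow it there.

The established proofs of such results have four stages: consistency, rates of convergence, weak convergence of the localized criterion in a Skorokhod space, and an argmin theorem adapted to step functions. This is the route taken in \cite{MBR}, and for least squares in \cite[Section 14.5.1]{Kos} and \cite{LBM,SS}. The recent treatments \cite{FR,GHH} also pass through process convergence. The closest earlier results for general convex criteria are those of Koul, Qian and Surgailis \cite{KQS} and Ciuperca \cite{Ciu}, who allow more general regression functions. They assume that the jumps of the limit process have a continuous distribution, which in general fails for the Huber and $\ell_1$ criteria. We keep the first stage and replace the other three by a pathwise lemma about a random walk and the usual analysis of a location estimator.

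Several ingredients are classical. Two-sided random walks have described change point estimators in fixed designs since Hinkley \cite{Hin}; see also Bhattacharya \cite{Bha} and, for the $\ell_1$ criterion, Bai \cite{Bai}. They appear in \cite{MBR} too, in the study of the tails and of the model with known levels. Separating the criterion into a part for the levels and a part for the split is standard (see, e.g., \cite{Ciu}). Our treatment of the levels is Huber's monotonicity argument \cite{Hub}. What we add is the coupling of all sample sizes, together with the observation that the whole set of minimizers of the walk, ties included, is unchanged by a small change in the levels.

Section 2 states the results and explains the idea, and Section 3 concludes. Appendix A proves the theorems, and Appendix B proves the two lemmas used there.

\section{Limit laws and their tails in one dimension}

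Fix $k\in[0,\infty]$ and write $\theta_0=(\alpha_0,\beta_0,d_0)$. We minimize
\begin{equation}\label{eq:crit}
\sum_{i=1}^n\tilde H_k\big(Y_i-\alpha\one_{X_i\le d}-\beta\one_{X_i>d}\big)
\end{equation}
over a compact box $I=I_1\times I_2\times I_3$. Let $(\hat\alpha,\hat\beta)$ be the levels of any measurably chosen minimizer. Let $\hat d$ be the \emph{mid-argmin}, that is, the average of the infimum and the supremum of the minimizing values of $d$. When these values form an interval, $\hat d$ is its midpoint, as in \cite{MBR}.

\begin{assumption}\label{assm}
The pairs $(X_i,\xi_i)$ are i.i.d., $\xi$ is independent of $X$, and $\theta_0$ is interior to $I$. The density $f_X$ is continuous and positive at $d_0$. The law of $\xi$ is symmetric and has no atoms. In addition:
\begin{itemize}
\item if $0<k<\infty$, then $\bbP(|\xi|\le k)>0$;
\item if $k=0$, the distribution function of $\xi$ has a derivative $f_\xi(0)>0$ at $0$;
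\item if $k=\infty$, then $\bbE\xi^2<\infty$.
\end{itemize}
\end{assumption}

These conditions are no stronger than those used in \cite{MBR}. The proof there rests on a curvature lemma that requires a symmetric continuous error density, positive at $0$. Interiority of $\theta_0$ is implicit there, since the stated limits put mass on both sides of $0$.

Put $\Delta=|\beta_0-\alpha_0|$, $p=F_X(d_0)\in(0,1)$ and $\lambda=f_X(d_0)$. For $0<k<\infty$ define
\[
\mu_k=\frac{k+1}{k}\,\bbP(|\xi|\le k),\qquad
\sigma_k^2=\Big(\frac{k+1}{k}\Big)^2\Big(\bbE\big[\xi^2\one_{|\xi|\le k}\big]+2k^2\,\bbP(\xi>k)\Big),
\]
and set $(\mu_0,\sigma_0^2)=(2f_\xi(0),1)$ and $(\mu_\infty,\sigma_\infty^2)=(1,\bbE\xi^2)$.

Let $(S_j)_{j\in\bbZ}$ be a two-sided random walk with $S_0=0$ whose steps away from the origin are independent copies of
\[
W=\tilde H_k(\xi+\Delta)-\tilde H_k(\xi).
\]
Let $\dots<T_0<0<T_1<\dots$ be the points of an independent Poisson process of rate $\lambda$. The compound Poisson process $\mathrm{CPP}(W,\lambda)$ equals $S_j$ on $[T_j,T_{j+1})$. When $\bbE W>0$, the set $\cJ=\argmin_j S_j$ is almost surely finite and nonempty. With $J^-=\min\cJ$ and $J^+=\max\cJ$, the mid-argmin of the process is
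\[
D_k=\tfrac12\big(T_{J^-}+T_{J^++1}\big).
\]

\begin{theorem}\label{thm:main}
Under Assumption \ref{assm}, for every $k\in[0,\infty]$,
\[
\Big(\sqrt n(\hat\alpha-\alpha_0),\ \sqrt n(\hat\beta-\beta_0),\ n(\hat d-d_0)\Big)\Longrightarrow(A,B,D_k),
\]
where $A$, $B$ and $D_k$ are independent and
\[
A\sim\cN\Big(0,\frac{\sigma_k^2}{\mu_k^2\,p}\Big),\qquad
B\sim\cN\Big(0,\frac{\sigma_k^2}{\mu_k^2\,(1-p)}\Big).
\]
\end{theorem}

The case $0<k<\infty$ is the main theorem of \cite{MBR}. The cases $k=0$ and $k=\infty$ are its $\ell_1$ and $\ell_2$ companions. For $k=\infty$ we have $W=\Delta(\xi+\Delta/2)$, and the factor $\Delta$ does not affect the minimizers.

\paragraph{Proof idea:} For given levels $(\alpha,\beta)$, the criterion is a random walk in the rank of the split. If ranks are counted from $d_0$, this walk need not depend on $n$. The strong law shows that the estimated levels are consistent, and that the set of minimizers of the walk is constant for $(\alpha,\beta)$ near $(\alpha_0,\beta_0)$. So the optimal ranks eventually form the fixed set $\cJ$. Then $\hat d$ is the average of two order statistics adjacent to $d_0$, while $\hat\alpha$ and $\hat\beta$ are location estimators from samples with finitely many misplaced points.

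\begin{remark}
For $k<\infty$, the step $W$ equals $(k+1)\Delta$ when $\xi>k$ and $-(k+1)\Delta$ when $\xi<-k-\Delta$. The walk can therefore have tied minima, and the minimizing set need not be an interval. General argmin theorems then give only inequalities \cite{Fer,FR}. Our proof identifies the entire minimizing set, so it applies equally to other conventions, such as the smallest minimizer.
\end{remark}

The second theorem compares the tails of the limits.

\begin{theorem}\label{thm:tail}
Let $\xi$ be symmetric.
\begin{enumerate}
\item[(a)] If $0\le k<\infty$ and $r:=\bbE W/((k+1)\Delta)>0$, then
\[
\bbP(D_k>x)\le\exp\big(-\lambda x(1-e^{-r^2/2})\big)\qquad\text{for all }x>0.
\]
\item[(b)] If $\bbE|\xi|<\infty$ and $\liminf_{t\to\infty}t^\gamma\,\bbP(|\xi|>t)>0$ for some $\gamma>1$, then
\[
\bbP(D_\infty>x)\ge c\,(1+\lambda x)^{1-\gamma}\qquad\text{for all }x>0,
\]
where $c>0$ depends only on $\Delta$, $\gamma$ and the law of $\xi$.
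\end{enumerate}
\end{theorem}

The tail theorem of \cite{MBR} concerns the law $\bbP(|\xi|>t)=1/(1+t^\gamma)$, where $\gamma>1$ is needed for the $\ell_2$ walk to have a drift. Its lower bound for $\ell_2$ is a multiple of $x^{-\gamma}$ for large $x$, and (b) improves this by a factor of order $x$. Its upper bound for $\ell_1$ is
\begin{equation}\label{eq:their}
\frac{p^*}{e^{r^2/8}-1}\exp\big(-\lambda x(1-e^{-r^2/8})\big),\qquad p^*=\bbP(S_j>0\text{ for all }j\ge1).
\end{equation}
This follows from (a), because the prefactor is at least $1$, as we check in Appendix \ref{app:tail}.

\begin{remark}
In proving convergence of $n(\hat d-d_0)$, the three itemized conditions of Assumption \ref{assm} are used only to ensure that $\bbE[\tilde H_k(\xi+u)-\tilde H_k(\xi)]$ is finite and positive for $u\ne0$. So $\bbE|\xi|<\infty$ suffices for $\ell_2$, and uniqueness of the median suffices for $\ell_1$. This covers the power law above for every $\gamma>1$, although its density vanishes at $0$.
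\end{remark}

\section{Conclusion}

Once the sample is indexed from the change point, the nonstandard part of the limit theorem reduces to the stability of the minimizers of a random walk. The rate $n$ comes from the spacings of the covariates and needs no separate proof. The argument relies on the ordering of the real line and on the independence of errors and covariates. It does not address the growing dimensional results in Section 3 of \cite{MBR}.

\appendix
\section{Proofs of the theorems}

Write $\rho=\tilde H_k$, $\mu=\mu_k$ and $\sigma=\sigma_k$. Replacing $Y$ by $-Y$ if necessary, assume $\alpha_0<\beta_0$. The function $\rho$ is even and convex, with odd nondecreasing subgradient
\[
\psi(x)=\operatorname{sign}(x),\qquad \tfrac{k+1}{k}\max\{-k,\min(x,k)\},\qquad x
\]
for $k=0$, $0<k<\infty$ and $k=\infty$ respectively. Put $\Psi(u)=\bbE\psi(\xi+u)$. Symmetry and dominated convergence (for $k=0$, also the formula $\Psi(u)=2\bbP(\xi\le u)-1$) give
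\begin{equation}\label{eq:psi}
\Psi(0)=0,\qquad\Psi'(0)=\mu>0,\qquad\bbE\psi(\xi)^2=\sigma^2,\qquad
\lim_{u\to0}\bbE[\psi(\xi+u)-\psi(\xi)]^2=0.
\end{equation}
Hence
\[
M(u):=\bbE[\rho(\xi+u)-\rho(\xi)]=\int_0^u\Psi(v)\,dv
\]
is continuous, even and strictly increasing in $|u|$, with $M(0)=0$. In particular $\bbE W=M(\Delta)>0$.

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{The coupling:} Let $X_1,X_2,\dots$ be i.i.d.\ covariates. Order the first $n$ of them as
\[
X_{(1-L)}<\dots<X_{(0)}\le d_0<X_{(1)}<\dots<X_{(R)},\qquad L+R=n,
\]
and put $X_{(-L)}=-\infty$ and $X_{(R+1)}=\infty$. Almost surely $L/n\to p$, and $X_{(j)}\to d_0$ for each fixed $j$.

Take one i.i.d.\ sequence of errors $(\xi_i)_{i\in\bbZ}$, independent of the covariates, and attach to $X_{(i)}$ the response
\[
Y_i=\alpha_0+\xi_i\quad(i\le0),\qquad Y_i=\beta_0+\xi_i\quad(i\ge1).
\]
In model \eqref{eq:model}, the errors listed in the order of the covariates are again i.i.d.\ and independent of the covariates. So for each $n$ the estimators built from this sample have the correct law. The gain is that $Y_i$ does not depend on $n$. All almost sure statements below refer to this construction.

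Say that $d$ has \emph{split} $j$ if $d\in[X_{(j)},X_{(j+1)})$; thus $d_0$ has split $0$. For such $d$, the criterion \eqref{eq:crit} equals
\begin{equation}\label{eq:Q}
Q_n(\alpha,\beta,j)=\sum_{-L<i\le j}\rho(Y_i-\alpha)+\sum_{j<i\le R}\rho(Y_i-\beta)
=Q_n(\alpha,\beta,0)+S_j(\alpha,\beta).
\end{equation}
Here $S_j(\alpha,\beta)$ is defined for all $j\in\bbZ$, independently of $n$, by $S_0(\alpha,\beta)=0$ and
\[
S_j(\alpha,\beta)-S_{j-1}(\alpha,\beta)=g_{\alpha,\beta}(Y_j),\qquad
g_{\alpha,\beta}(y)=\rho(y-\alpha)-\rho(y-\beta).
\]
At $(\alpha_0,\beta_0)$ the steps away from the origin are $\rho(\xi_i+\Delta)-\rho(\xi_i)$ on the right and $\rho(\xi_i-\Delta)-\rho(\xi_i)$ on the left. By symmetry both have the law of $W$. We may therefore take $S_j=S_j(\alpha_0,\beta_0)$ as the walk of Section 2.

The next two lemmas are proved in Appendix B.

\begin{lemma}\label{lem:cons}
Almost surely, the levels of every sequence of minimizers of \eqref{eq:crit} converge to $(\alpha_0,\beta_0)$.
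\end{lemma}

\begin{lemma}\label{lem:stab}
Almost surely, there is a neighbourhood of $(\alpha_0,\beta_0)$ on which $\argmin_{j\in\bbZ}S_j(\alpha,\beta)=\cJ$.
\end{lemma}

\paragraph{The change point:} Almost surely, for all large $n$, the intervals $[X_{(j)},X_{(j+1)})$ with $j\in\cJ$ lie in $I_3$, and the levels of every minimizer lie in the neighbourhood of Lemma \ref{lem:stab}. By \eqref{eq:Q}, the optimal splits for such levels are exactly the elements of $\cJ$. So the minimizing values of $d$ form the set $\bigcup_{j\in\cJ}[X_{(j)},X_{(j+1)})$, and for all large $n$
\begin{equation}\label{eq:exact}
\hat d=\tfrac12\big(X_{(J^-)}+X_{(J^++1)}\big),\qquad
(\hat\alpha,\hat\beta)\ \text{minimizes}\ Q_n(\cdot,\cdot,J^-)\ \text{over}\ I_1\times I_2.
\end{equation}

\paragraph{The levels:} Let $\ell=\lceil\log n\rceil$ and
\[
A_n=\frac1{p\mu\sqrt n}\sum_{-np<i\le-\ell}\psi(\xi_i),\qquad
B_n=\frac1{(1-p)\mu\sqrt n}\sum_{\ell<i\le n(1-p)}\psi(\xi_i).
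\]
By the central limit theorem, $A_n\Rightarrow A$ and $B_n\Rightarrow B$. We claim that
\begin{equation}\label{eq:lin}
\sqrt n(\hat\alpha-\alpha_0)=A_n+o_p(1),\qquad \sqrt n(\hat\beta-\beta_0)=B_n+o_p(1).
\end{equation}
We prove the first statement; the second is its mirror image. For fixed $u$, put
\[
G_n(u)=\frac1{\sqrt n}\sum_{-L<i\le J^-}\psi\big(Y_i-\alpha_0-u/\sqrt n\big).
\]
Replacing $J^-$ by $0$ changes $|J^-|$ terms, each almost surely $O(n^{-1/2})$. Hence
\[
G_n(u)=\frac1{\sqrt n}\sum_{-L<i\le0}\psi(\xi_i)
+\frac1{\sqrt n}\sum_{-L<i\le0}\big[\psi(\xi_i-u/\sqrt n)-\psi(\xi_i)\big]+o_p(1).
\]
Condition on $L$. The first term differs from $p\mu A_n$ by a centred variable of variance at most $\sigma^2(|L-np|+\ell+1)/n\to0$. By \eqref{eq:psi}, the second term has mean $(L/\sqrt n)\Psi(-u/\sqrt n)\to-p\mu u$ and variance tending to $0$. Chebyshev's inequality gives
\begin{equation}\label{eq:G}
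G_n(u)=p\mu(A_n-u)+o_p(1).
\end{equation}

Now $-\sqrt n\,G_n(u)$ is a subgradient of the convex function $\alpha\mapsto Q_n(\alpha,\hat\beta,J^-)$ at $\alpha_0+u/\sqrt n$, a point of $I_1$ for large $n$. So by \eqref{eq:exact}, $G_n(u_-)>0>G_n(u_+)$ implies $u_-\le\sqrt n(\hat\alpha-\alpha_0)\le u_+$.

Fix $\varepsilon,K>0$. With probability tending to one, the remainder in \eqref{eq:G} has absolute value less than $p\mu\varepsilon$ at all of the finitely many $u\in\varepsilon\bbZ$ with $|u|\le K+2\varepsilon$. If also $|A_n|\le K$, choose such points $u_-<A_n<u_+$ at distances between $\varepsilon$ and $2\varepsilon$ from $A_n$. Then $G_n(u_-)>0>G_n(u_+)$, and so $|\sqrt n(\hat\alpha-\alpha_0)-A_n|\le2\varepsilon$. Since $A_n$ is tight, \eqref{eq:lin} follows.

\paragraph{The joint law:} The numbers of points $n(X_i-d_0)$ in disjoint bounded intervals of lengths $t_1,\dots,t_s$ are multinomial, with cell probabilities asymptotic to $\lambda t_1/n,\dots,\lambda t_s/n$. They therefore converge to independent Poisson variables. Each event $\{n(X_{(j)}-d_0)\le t\}$ is determined by the count between $0$ and $t$, so for every $m$
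\[
\big(n(X_{(j)}-d_0)\big)_{|j|\le m}\Longrightarrow(T_j)_{|j|\le m}.
\]
Let $\cJ_n=\argmin_{|j|\le\ell}S_j$. This set depends only on the $\xi_i$ with $-\ell<i\le\ell$, and it equals $\cJ$ for all large $n$. Thus $A_n$, $B_n$, $\cJ_n$ and the covariates are mutually independent. Conditioning on the countably many possible values of $\cJ_n$, we obtain
\[
\Big(A_n,\ B_n,\ \tfrac n2\big(X_{(\min\cJ_n)}+X_{(\max\cJ_n+1)}-2d_0\big)\Big)\Longrightarrow(A,B,D_k)
\]
with independent limits. Together with \eqref{eq:exact} and \eqref{eq:lin}, this proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:tail}}\label{app:tail}

Let $N(x)$ be the number of Poisson points in $(0,x]$. It has mean $\lambda x$ and is independent of the walk.

\paragraph{Proof of upper bound:} We have $|W|\le b:=(k+1)\Delta$, so $r\le1$. Hoeffding's lemma \cite{Hoe} states that $|W|\le b$ implies $\bbE e^{-t(W-\bbE W)}\le e^{t^2b^2/2}$. With $t=r/b$ it gives $\bbE e^{-tW}\le e^{-r^2/2}$. Hence $V_j=e^{-tS_j}$, $j\ge0$, is a positive supermartingale. The maximal inequality $\bbP(\sup_{j\ge m}V_j\ge1)\le\bbE V_m$ yields
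\begin{equation}\label{eq:ville}
\bbP(S_j\le0\text{ for some }j\ge m)\le e^{-mr^2/2},\qquad m\ge0.
\end{equation}
If $D_k>x$, then $T_{J^++1}>x$, so $J^+\ge N(x)$. Since $S_{J^+}\le0$,
\[
\bbP(D_k>x)\le\bbE e^{-N(x)r^2/2}=\exp\big(-\lambda x(1-e^{-r^2/2})\big).
\]
Taking $m=1$ in \eqref{eq:ville} and using $r\le1$ gives $p^*\ge1-e^{-r^2/2}\ge3r^2/8\ge e^{r^2/8}-1$. So the prefactor in \eqref{eq:their} is at least $1$.

\paragraph{Proof of lower bound:} We use the ``one big jump'' argument, in the manner of Zachary \cite{Zac}. Rescale the walk so that its steps are $\xi+a$, with $a=\Delta/2$. By the strong law there is $K$ such that, with probability at least $1/2$,
\begin{equation}\label{eq:tube}
-K\le S_i\le K+2a|i|
\end{equation}
for all $i\in\bbZ$. For $j\ge1$, let $E_j$ be the event that \eqref{eq:tube} holds for all $i<j$ and that $\xi_j<-2K-2aj$. On $E_j$, the index $j$ is the smallest one with $S_j<-K$. So the events $E_j$ are disjoint, and $J^-\ge j$ on $E_j$. By independence and the tail assumption, for some $c'>0$ and all $m\ge1$,
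\[
\bbP(J^-\ge m)\ge\frac12\sum_{j\ge m}\bbP(\xi<-2K-2aj)\ge c'm^{1-\gamma}.
\]
Take $m=\lfloor2\lambda x\rfloor+1$. Markov's inequality gives $\bbP(T_m>x)=\bbP(N(x)<m)\ge1/2$. Since $D_\infty>T_{J^-}$,
\[
\bbP(D_\infty>x)\ge\bbP(J^-\ge m)\,\bbP(T_m>x)\ge\frac{c'}2(1+2\lambda x)^{1-\gamma}.
\]
This proves (b) with $c=2^{-\gamma}c'$. \qed

\section{Proofs of the supplementary lemmas}

Finite convex functions on $\bbR$ that converge on a dense set converge uniformly on compact sets \cite[Theorem 10.8]{Roc}. The strong law at rational $u$ therefore shows that, almost surely,
\begin{equation}\label{eq:slln}
\frac1m\sum_{i=1}^m\big[\rho(\xi_i+u)-\rho(\xi_i)\big]\longrightarrow M(u)\quad\text{uniformly on compact sets of }u,
\end{equation}
and likewise with $\xi_{1-i}$ in place of $\xi_i$.

\subsection{Proof of Lemma \ref{lem:cons}}

Take differences of the partial sums in \eqref{eq:slln}. Uniformly over $(\alpha,\beta)\in I_1\times I_2$ and $0\le j\le R$, this gives
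\[
Q_n(\alpha,\beta,j)-Q_n(\alpha_0,\beta_0,0)
=L\,M(\alpha_0-\alpha)+j\,M(\beta_0-\alpha)+(R-j)\,M(\beta_0-\beta)+o(n).
\]
Along minimizers with $j\ge0$ the left side is at most $0$, so each of the three nonnegative terms on the right is $o(n)$. Since $L/n\to p$, the first term forces $\alpha\to\alpha_0$. Then $M(\beta_0-\alpha)\to M(\Delta)>0$, and the second forces $j=o(n)$. Then $(R-j)/n\to1-p$, and the third forces $\beta\to\beta_0$. For minimizers with $j<0$, exchange left and right. \qed

\subsection{Proof of Lemma \ref{lem:stab}}

By \eqref{eq:slln}, uniformly over bounded sets of $(\alpha,\beta)$,
\[
\frac{S_j(\alpha,\beta)}{|j|}\longrightarrow
\begin{cases}M(\beta_0-\alpha)-M(\beta_0-\beta),&j\to\infty,\\ M(\alpha_0-\beta)-M(\alpha_0-\alpha),&j\to-\infty.\end{cases}
\]
Both limits exceed $M(\Delta)/2$ near $(\alpha_0,\beta_0)$. So there are a finite random $m$ and a neighbourhood on which $S_j(\alpha,\beta)>0=S_0(\alpha,\beta)$ for all $|j|>m$. It remains to show that the finitely many numbers $S_j(\alpha,\beta)$, $|j|\le m$, are ordered like the $S_j$ on a smaller neighbourhood. Strict inequalities persist by continuity, so only ties need attention.

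For $\alpha<\beta$ we have $g_{\alpha,\beta}(y)=\int_\alpha^\beta\psi(y-t)\,dt$. This function is strictly increasing on $[\alpha-k,\beta+k]$. It equals $(k+1)(\beta-\alpha)$ to the right of that interval and $-(k+1)(\beta-\alpha)$ to the left. Put $C=[\alpha_0-k,\beta_0+k]$, read as $\bbR$ when $k=\infty$.

Fix integers $j<i\le j'$. Given the other responses, at most one value of $Y_i$ in $C$ makes $S_{j'}=S_j$, and $Y_i$ has no atoms. There are countably many such triples. So, almost surely, every tie $S_{j'}=S_j$ has $Y_i\notin C$ for all $j<i\le j'$. For $(\alpha,\beta)$ near $(\alpha_0,\beta_0)$, each of these $Y_i$ stays outside $[\alpha-k,\beta+k]$, on the same side. Therefore
\[
S_{j'}(\alpha,\beta)-S_j(\alpha,\beta)=\frac{\beta-\alpha}{\beta_0-\alpha_0}\,(S_{j'}-S_j)=0,
\]
and ties persist as well. \qed

\end{document}
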